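\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Dcan}{\mathfrak{D}_{\mathrm{can}}}
\newcommand{\Dbar}{\overline{\mathfrak{D}}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\vartheta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the mirror equation for orbifold cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau and Chattopadhyay found the intrinsic mirror algebra of a cubic surface with three nodes, and its quantization, by computing the whole canonical scattering diagram. We give a shorter proof of both results. By a parity constraint, only one coefficient of one wall function enters the equation. We obtain this coefficient from two blow-downs to $\PP^2$ and a second order commutator.
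\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The mirror of an orbifold cubic surface}
We work over an algebraically closed field $\kk$ of characteristic zero. Given a rational surface $Y$ with an anticanonical cycle $D$, Gross--Hacking--Keel \cite{GHK} use counts of rational curves to build a commutative algebra $R_{(Y,D)}$ with a basis of theta functions, the \emph{intrinsic mirror algebra}. Bousseau \cite{Bmirror} uses curves of all genera to deform it to an algebra $\widehat R_{(Y,D)}$ over $\kk_q=\kk[q^{\pm\frac12}]$. Both definitions make sense when $Y$ has orbifold points away from $D$.

Throughout, $Y\subset\PP^3$ is a cubic surface with three nodes, viewed as an orbifold, and $D=D_1+D_2+D_3$ is a triangle of lines missing the nodes. As in \cite{BC}, the pair comes with a \emph{toric model} $\pi\colon Y\to\PP^2$. This is the blow-up of a double point on each side of a triangle, away from the vertices, and $D$ is the strict transform of the triangle. Let $H$ be the pullback of the class of a line, let $\NE(Y)$ be the monoid of effective curve classes, and write $t^\beta$ for the monomial of $\beta\in\NE(Y)$. Let $\var_i$ be the theta function corresponding to $D_i$, with indices taken modulo $3$. We reprove the two main theorems of Bousseau--Chattopadhyay.

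\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{thm_classical}
The algebra $R_{(Y,D)}$ is the quotient of the polynomial ring $\kk[\NE(Y)][\var_1,\var_2,\var_3]$ by the relation
\[
\var_1\var_2\var_3=t^{D_1}\var_1^2+t^{D_2}\var_2^2+t^{D_3}\var_3^2+t^H+t^{2D-H}-2t^D .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{BC}}]\label{thm_quantum}
The associative $\kk_q[\NE(Y)]$-algebra $\widehat R_{(Y,D)}$ is presented by the generators $\var_1,\var_2,\var_3$ and the relations
\begin{gather}
q^{-\frac12}\var_i\var_{i+1}-q^{\frac12}\var_{i+1}\var_i=(q^{-1}-q)\,t^{D_{i+2}}\var_{i+2},\qquad i=1,2,3,\label{eq_comm}\\
q^{-\frac12}\var_1\var_2\var_3=q^{-1}t^{D_1}\var_1^2+q\,t^{D_2}\var_2^2+q^{-1}t^{D_3}\var_3^2+t^H+t^{2D-H}-(q+q^{-1})t^D.\label{eq_cubic}
\end{gather}
\end{thm}

The factor $t^{D_{i+2}}$ in \eqref{eq_comm} is missing from the statement printed in \cite{BC}. It is forced by homogeneity, and it does appear in \cite[Lemma 6.7]{BC}. It equals $1$ on the one-parameter family that \cite{BC} relates to character varieties and to the $A_1$ spherical DAHA, so those applications are unaffected.

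\subsection{Relation with earlier work}
The proof in \cite{BC} adapts the treatment of smooth cubic surfaces in \cite{GHKS,Bskein}, and determines every wall function. It classifies the curves meeting $D$ in one point of $D_1$, separates them by deforming $Y$, evaluates all their multiple covers, and reaches the other rays by a $PSL(2,\Z)$ symmetry. In higher genus it also uses the invariants of the Kronecker quiver.

Our observation is that the equation needs very little of this. The orbifold points force all contact orders to be even (Lemma \ref{lem_parity}). Hence a broken line that bends has degree at least $3$, which is the degree of the equation, and the scattering diagram enters through a single coefficient. That coefficient involves three curve classes (Lemma \ref{lem_coefficient}). Two of them are exceptional for a toric model, and the third is handled by a commutator. We treat both theorems at once; a reader interested only in Theorem \ref{thm_classical} may set $q^{\frac12}=1$ everywhere. We do not recover the closed formula of \cite{BC} for the wall functions.

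Beyond the foundations of Gromov--Witten theory, we quote two general results. One is the orbifold tropical vertex with its multiple cover formula (Theorem \ref{thm_vertex}), which \cite{BC} uses in Lemmas 5.4 and 5.5. The other is the wall-crossing property of theta functions in the plane (Theorem \ref{thm_cps}). The proofs of consistency sketched in \cite[Theorems 4.4 and 6.4]{BC} rest on the same tools. So as not to depend on those sketches, we prove consistency in \S\ref{sec_consistency} by the method of \cite[\S 3]{GHK} and \cite{Bmirror}. A reader who grants that the algebras are well defined can skip that subsection.

Several ideas are borrowed. The grading is the torus action of \cite{GHK}, and the degree is used to bound broken lines in \cite{GHKS}. The three products in Lemma \ref{lem_products}, and the way they combine into a cubic, are as in \cite{GHKS,BC}. Equations of mirrors of smooth pairs are computed from toric models in \cite{Arguz}, and a sum over toric models appears in the equation of \cite{GHKS}.

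\subsection{Outline of the paper}
In \S\ref{sec_surfaces}, we construct a second toric model and fix tropical notation. In \S\ref{sec_diagram}, we prove the parity constraint and compute the coefficient we need. In \S\ref{sec_algebra}, we define the mirror algebras and derive their presentations.

\section{Orbifold cubic surfaces}\label{sec_surfaces}

\subsection{Two toric models}
The exceptional curve $E_i$ of $\pi$ is a line which meets $D_i$ and contains one node $x_i$. The classes $H,E_1,E_2,E_3$ form an orthogonal basis of the group of curve classes, with
\[
H^2=1,\qquad E_i^2=-\tfrac12,\qquad D_i=H-2E_i .
\]
The divisor $D=-K_Y$ is a hyperplane section. The next lemma is a degenerate form of Schl\"afli's double-six.

\begin{lemma}\label{lem_second}
The pair $(Y,D)$ has a second toric model. Its exceptional curves $E_i'\ni x_i$ and its line class $H'$ satisfy $E_i'=D-D_i-E_i$ and $H'=2D-H$.
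\end{lemma}

\begin{proof}
On the minimal resolution, let $G_i$ be the $(-2)$-curve over $x_i$ and $e_i$ the strict transform of $E_i$. Then
\[
-e_i\cdot e_j=e_i\cdot G_j=e_i\cdot D_j=\delta_{ij},
\]
and the classes $e_i'=D-D_i-e_i-G_i$ satisfy the same equations. By Riemann--Roch, $e_i'$ is effective. Since $e_i'\cdot D=1$, we have $e_i'=L+Z$, where $L$ is the strict transform of a line and $Z\geq0$ is supported on the $G_j$. By adjunction $L^2=-1$, so $Z^2=2e_i'\cdot Z\geq0$, and thus $Z=0$.

The $e_i'$ are therefore disjoint $(-1)$-curves. Contracting them and then the $G_i$ gives a smooth rational surface with $K^2=9$, that is $\PP^2$, on which $D$ becomes a triangle. This is a toric model, and $H'=D_1+2E_1'=2D-H$.
\end{proof}

\subsection{The tropical cubic surface}
The tropicalization of $(Y,D)$ is $B=\R^2/\{\pm1\}$, with integral points $B(\Z)=\Z^2/\{\pm1\}$. It is divided into three cones by the rays $\rho_i=\R_{\geq0}v_i$, where
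\[
v_1=(1,0),\qquad v_2=(0,1),\qquad v_3=(-1,1).
\]
In an affine chart around $\rho_j$ we have $v_{j-1}+v_{j+1}=v_j$.

The \emph{weight} $w\colon B\to\R^3_{\geq0}$ is the map which is linear on each cone and sends $v_1,v_2,v_3$ to the standard basis. The weight of a curve class is $w(\beta)=(\beta\cdot D_i)_i$. The three vectors
\[
w(D_1)=(-1,1,1),\qquad w(D_2)=(1,-1,1),\qquad w(D_3)=(1,1,-1)
\]
are linearly independent. The \emph{degree} is the sum of the coordinates of the weight. Thus $\beta$ has degree $\beta\cdot D$, and $p=(x,y)\in B$ has degree $|p|=\max(|x|,|y|,|x+y|)$.

Let $u_1=(-1,-1)$, $u_2=(1,0)$, $u_3=(0,1)$ generate the rays of the fan of $\PP^2$. The map
\[
\nu\colon B\longrightarrow\R^2,\qquad \nu(p)=\textstyle\sum_i w_i(p)\,u_i,
\]
is a homeomorphism, given on each cone by an element of $SL(2,\Z)$.

\section{The canonical scattering diagram}\label{sec_diagram}

We define the diagram in \S\ref{sec_def_diagram}, recall the tropical vertex in \S\ref{sec_vertex}, and compute one coefficient in \S\ref{sec_coefficient}. We embed $\kk_q$ in $\kk[\![\hbar]\!]$ by $q^{\frac12}=e^{i\hbar/2}$.

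\subsection{Definition and parity}\label{sec_def_diagram}
Let $\beta\in\NE(Y)$ and $v\in B(\Z)\setminus\{0\}$. Consider orbifold stable log maps to $(Y,D)$ of genus $g$ and class $\beta$ whose only marked point has contact order $v$; see \cite[\S 5.5]{GPS} and \cite[\S 2.5]{Bvertex}. Let $N^\beta_{g,v}$ be the integral of $(-1)^g\lambda_g$ over the virtual class of their moduli space. This space is empty unless $w(\beta)=w(v)$.

\begin{defn}
The \emph{canonical scattering diagram} $\Dcan$ assigns to the ray $\fd\subset B$ with primitive generator $v$ the function
\[
f_\fd=\exp\Big(\sum_{k\geq1}\sum_{\beta}\sum_{g\geq0}2\sin\big(\tfrac{k\hbar}{2}\big)\,N^\beta_{g,kv}\,\hbar^{2g-1}\,t^\beta z^{-kv}\Big).
\]
\end{defn}

Setting $\hbar=0$ gives the classical diagram, with functions $\exp(\sum_{k,\beta}kN^\beta_{0,kv}t^\beta z^{-kv})$.

For $b\in\Z^3\setminus\Z(1,1,1)$, put
\[
\beta(b)=2\max(b_1,b_2,b_3)H-2\textstyle\sum_i b_iE_i,\qquad v(b)=2\,\nu^{-1}\big(-\textstyle\sum_i b_iu_i\big).
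\]

\begin{lemma}\label{lem_parity}
If $N^\beta_{g,v}\neq0$, then the numbers $b_i=\beta\cdot E_i$ are integers and $(\beta,v)=(\beta(b),v(b))$. In particular, $v$ is divisible by $2$.
\end{lemma}

\begin{proof}
Take a map in the moduli space. Its only marked point maps to $D$, so its domain has no stacky markings. By Riemann--Roch for twisted curves \cite[Theorem 7.2.1]{AGV}, a line bundle $L$ on the domain has degree $\chi(L)-\chi(\mathcal O)\in\Z$. Applied to the pullback of the orbifold line bundle $\mathcal O(E_i)$, this gives $b_i\in\Z$.

Write $\beta=dH-2\sum_i b_iE_i$. Then $w_i(v)=\beta\cdot D_i=d-2b_i$, so $\nu(v)=-2\sum_i b_iu_i$. The smallest coordinate of $w(v)$ is $0$, so $d=2\max(b_1,b_2,b_3)$.
\end{proof}

We may therefore define $N(b)\in\kk[\![\hbar]\!]$ by writing
\[
\log f_\fd=\sum_{b\,:\,v(b)\in\fd}N(b)\,t^{\beta(b)}z^{-v(b)} .
\]

\subsection{The tropical vertex}\label{sec_vertex}
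Juxtaposition of monomials always denotes their commutative product. For a series $f=f(z^v)$ with $v$ primitive, and for $n\geq0$, put
\[
f^{[n]}=\prod_{j=0}^{n-1}f\big(q^{\,j-\frac{n-1}{2}}z^v\big),\qquad f^{[-n]}=1/f^{[n]} .
\]
These series do not depend on the sign of $v$, and reduce to $f^{\pm n}$ at $q^{\frac12}=1$.

The \emph{quantum torus} is the $(s_1,s_2,s_3)$-adic completion of $\kk[\![\hbar]\!][s_1,s_2,s_3][\Z^2]$, with the product $z^m\star z^{m'}=q^{\frac12\det(m,m')}z^{m+m'}$. Crossing a ray $\R_{\geq0}v\subset\R^2$ with function $f$ acts on it by the automorphism $z^m\mapsto z^mf^{[n(m)]}$. Here $n=\pm\det(v,\cdot)$, with the sign that makes $n$ positive on the side being left. Set $y_i=s_iz^{2u_i}$ and $y^b=y_1^{b_1}y_2^{b_2}y_3^{b_3}$.

\begin{thm}[Bousseau \cite{Bvertex}, extending \cite{GPS}]\label{thm_vertex}
The following hold for any toric model of $(Y,D)$.
\begin{itemize}
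\item[(a)] If $\beta(b)=2lE_i$ with $l\geq1$, then $N(b)=(-1)^{l-1}/l$.
\item[(b)] Let $\Dbar$ be the diagram in $\R^2$ formed by the incoming rays $\R_{\geq0}u_i$, with functions $1+y_i$, and the outgoing rays $\nu(\fd)$, with functions
\[
\overline f_\fd=\exp\Big(\sum_{b\in\N^3\,:\,v(b)\in\fd}N(b)\,y^b\Big).
\]
Then the crossings along a loop around the origin compose to the identity.
\end{itemize}
\end{thm}

Part (a) is the multiple cover formula \cite[Lemma 7.2]{Bvertex}, which is \cite[Proposition 5.7]{GPS} in genus zero. It applies because a curve of class $2lE_i$ is supported on $E_i$. Part (b) is \cite[Theorem 3.2]{Bvertex}, a statement about arbitrary orbifold blow-ups of toric surfaces, for the vectors $-u_1,-u_2,-u_3$ and the orders $2,2,2$. Our $z^m$ is $\hat z^{-m}$ there, and the Hamiltonian of a ray is obtained from $\log f$ by dividing the terms whose exponent has divisibility $k$ by $q^{k/2}-q^{-k/2}$. Both statements pass from $\mathbb C$ to $\kk$ by the Lefschetz principle.

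\subsection{The first coefficient of $f_{\rho_1}$}\label{sec_coefficient}
By Lemma \ref{lem_parity}, we can write $f_{\rho_1}=1+\kappa z^{-2v_1}+O(z^{-4v_1})$.

\begin{lemma}\label{lem_coefficient}
We have $t^{D_1}\kappa=t^H+(q+q^{-1})t^D+t^{2D-H}$.
\end{lemma}

\begin{proof}
The solutions of $v(b)=2v_1$ are $b=(l-1,l,l)$ with $l\in\Z$. By Lemma \ref{lem_second}, their classes are
\[
\beta(b)=2E_1+l(D-H)=2E_1'+(2-l)(D-H').
\]
This class has intersection numbers $2l$ and $2(2-l)$ with the nef classes $H$ and $H'$, so only $l=0,1,2$ can contribute. For these values, $D_1+\beta(b)$ equals $H$, $D$ and $2D-H$ respectively. For $l=0$ and $l=2$ we have $N(b)=1$, by Theorem \ref{thm_vertex}(a) for the two toric models.

It remains to find $N(0,1,1)$. We apply Theorem \ref{thm_vertex}(b) modulo $(s_1,s_2^2,s_3^2)$. To first order, it says that both halves of the axis $\R u_i$ carry $1+y_i$, for $i=2,3$. The only other nontrivial ray is $\R_{\geq0}u_1$, which carries $1+N(0,1,1)y_2y_3$. Transport $z^{u_2}$ from the first quadrant to the sector between $u_1$ and $-u_3$. Going clockwise gives $z^{u_2}(1+y_3)$, and going counterclockwise gives
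\[
z^{u_2}\big(1+y_3(1+qy_2)(1+q^{-1}y_2)-N(0,1,1)\,y_2y_3\big).
\]
The two results agree, so $N(0,1,1)=q+q^{-1}$.
\end{proof}

\section{The intrinsic mirror algebra}\label{sec_algebra}

We define the algebras in \S\ref{sec_def_algebra}, check that they are well defined in \S\ref{sec_consistency}, and prove Theorems \ref{thm_classical} and \ref{thm_quantum} in \S\ref{sec_calculation}.

\subsection{Definition of the algebra}\label{sec_def_algebra}
Our conventions are those of \cite{GHK,Bmirror}. A point is \emph{general} if it has irrational slope.

\begin{defn}
A \emph{broken line} with charge $p\in B(\Z)\setminus\{0\}$ is a path $\gamma\colon(-\infty,0]\to B\setminus\{0\}$ with general endpoint, made of finitely many straight segments. Each segment lies in one of the three cones and carries a monomial $a\,t^\beta z^m$, where $a\in\kk[\![\hbar]\!]$ and $-m$ is the velocity. The first segment lies in a cone containing $p$ and carries $z^p$. The monomial changes only where $\gamma$ crosses a ray $\fd$. If $v$ is the primitive generator of $\fd$ and $n=|\det(v,m)|$, the new monomial is a term of
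\[
a\,t^\beta z^m f_\fd^{[n]}\quad\text{if }\fd\notin\{\rho_1,\rho_2,\rho_3\},\qquad\quad
a\,t^{\beta+nD_j}z^mf_\fd^{[n]}\quad\text{if }\fd=\rho_j .
\]
The line \emph{bends} where $m$ changes. We write $c(\gamma)z^{m(\gamma)}$ for its final monomial, and define the \emph{degree} of $\gamma$ to be the degree of the curve class in $c(\gamma)$.
\end{defn}

For $p,p'\neq0$ and $r$ in $B(\Z)$, choose a general point $Q$ sufficiently close to $r$. By scaling, any general point will do if $r=0$. Set
\begin{equation}\label{eq_product}
\var_p\var_{p'}=\sum_{r\in B(\Z)}C^r_{p,p'}\var_r,\qquad
C^r_{p,p'}=\sum_{(\gamma,\gamma')}q^{\frac12\det(m(\gamma),m(\gamma'))}c(\gamma)c(\gamma'),
\end{equation}
where $\gamma,\gamma'$ have charges $p,p'$, end at $Q$, and satisfy $m(\gamma)+m(\gamma')=r$.

\begin{defn}
The algebra $\widehat R_{(Y,D)}$ is the free $\kk_q[\NE(Y)]$-module on the symbols $\var_p$, $p\in B(\Z)$, with unit $\var_0$ and product \eqref{eq_product}. The algebra $R_{(Y,D)}$ is defined in the same way with $\hbar=0$, so it is the specialization at $q^{\frac12}=1$. We write $\var_i=\var_{v_i}$.
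\end{defn}

These algebras are graded. Let $w_\sigma$ be the linear extension of $w$ from a cone $\sigma$. If a broken line with exponent $m$ crosses $\rho_j$ from $\sigma$ to $\sigma'$, the relation $v_{j-1}+v_{j+1}=v_j$ gives
\begin{equation}\label{eq_kink}
w_{\sigma'}(m)=w_\sigma(m)-n\,w(D_j),\qquad n=|\det(v_j,m)|.
\end{equation}
Give $t^\beta z^m$ the weight $w(\beta)+w_\sigma(m)$ in the cone $\sigma$. Every $f_\fd$ has weight zero, so by \eqref{eq_kink} the weight is constant along a broken line. Therefore
\begin{equation}\label{eq_weight}
C^r_{p,p'}\ \text{is homogeneous of weight}\ w(p)+w(p')-w(r)\ \text{and degree}\ |p|+|p'|-|r| .
\end{equation}
As $D$ is ample, only finitely many effective classes, and hence finitely many rays, occur in each degree. So the sums in \eqref{eq_product} are finite.

\subsection{Consistency}\label{sec_consistency}
We compare $\Dcan$ with $\Dbar$. The first step is to show that Theorem \ref{thm_vertex} accounts for all the invariants. The tropical part of the argument is in the spirit of \cite[Lemmas 4.9 and 4.10]{Bskein}.

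\begin{lemma}\label{lem_positive}
If $N^\beta_{g,v}\neq0$ and $\beta\cdot E_i<0$, then $\beta$ is a multiple of $E_i$.
\end{lemma}

\begin{proof}
Let $\varphi\colon C\to Y$ be a map in the moduli space, and let $h\colon\Gamma\to B$ be a tropicalization of $\varphi$. The graph $\Gamma$ is connected, has a single leg, of direction $v$, and is balanced at the vertices not mapped to $0$ \cite[\S 1.4]{GS}. The function $|\det(v,\cdot)|$ is constant along the leg, so it has a maximum on $h(\Gamma)$. If this maximum were positive, balancing and connectedness would force $h(\Gamma)$ into the level set. That set is a straight line missing $0$, on which a balanced curve cannot have exactly one leg. Hence $h(\Gamma)\subset\R_{\geq0}v$. The same maximum principle, for the coordinate on this ray, shows that every component of $\Gamma\setminus h^{-1}(0)$ contains the leg. In other words, $\varphi^{-1}(D)$ is connected.

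Suppose that $\beta\cdot E_1<0$. Then $\varphi(C)$ contains $E_1$, and so a point of $D_1\setminus(D_2\cup D_3)$. Thus $h(\Gamma)$ meets $\rho_1\setminus\{0\}$ and so lies in $\rho_1$, which means that $\varphi(C)$ misses $D_2\cup D_3$. It follows that $\varphi(C)\cap D$ is finite and connected, so it is the point $E_1\cap D_1$. Any component $Z\neq E_1$ of $\varphi(C)$ passes through this point, since $D$ is ample. We have $Z\neq E_1'$, because the lines $E_1$ and $E_1'$ meet only at $x_1$. This gives the contradiction $0=Z\cdot(D_2+D_3)=Z\cdot(E_1+E_1')>0$.
\end{proof}

Broken lines for $\Dbar$ are defined as above, without the factors $t^{nD_j}$, and using the product of the incoming and outgoing functions on $\R_{\geq0}u_j$. Let $\overline\var_{p,Q}$ be the sum of the final monomials of those with charge $p$ and endpoint $Q$, and let $\overline\var_{0,Q}=1$. The following result holds for any diagram in $\R^2$ with the property in Theorem \ref{thm_vertex}(b).

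\begin{thm}[{\cite{CPS}, \cite[Theorem 2.14]{Mandel}}]\label{thm_cps}
For general points $Q,Q'\in\R^2$, the composition of the crossings along a path from $Q$ to $Q'$ sends $\overline\var_{p,Q}$ to $\overline\var_{p,Q'}$.
\end{thm}

\begin{thm}\label{thm_consistent}
The constants $C^r_{p,p'}$ do not depend on the choice of $Q$, define an associative product, and lie in $\kk_q[\NE(Y)]$.
\end{thm}

\begin{proof}
Substitute $t^H\mapsto1$ and $t^{-2E_i}\mapsto s_i$. In each cone $\sigma$, substitute also $z^m\mapsto z^{\nu_\sigma(m)}$, where $\nu_\sigma$ is the linear extension of $\nu|_\sigma$. Since $w(H)\neq0$, this substitution is injective on elements of any fixed weight. It sends $t^{D_j}$ to $s_j$ and $t^{\beta(b)}z^{-v(b)}$ to $y^b$. By Lemma \ref{lem_positive} and Theorem \ref{thm_vertex}(a), it therefore sends $f_{\rho_j}$ to $(1+y_j^{-1})\overline f_{\rho_j}$, and every other $f_\fd$ to $\overline f_\fd$.

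At a crossing of $\rho_j$, equation \eqref{eq_kink} gives $\nu_{\sigma'}(m)=\nu_\sigma(m)+2nu_j$. So the change of cone and the factor $t^{nD_j}$ together contribute $y_j^n$. Since
\[
y_j^n\,(1+y_j^{-1})^{[n]}=(1+y_j)^{[n]},
\]
the map $\nu$ identifies the broken lines of $\Dcan$, and their monomials, with those of $\Dbar$.

We have $\overline\var_{p,Q}\equiv z^p$ modulo $(s_1,s_2,s_3)$, so the $\overline\var_{p,Q}$ form a topological basis of the quantum torus. By Theorem \ref{thm_cps}, the structure constants of this basis do not depend on $Q$. Work modulo any power of $(s_1,s_2,s_3)$, and take $Q$ close to $r\in\Z^2$. The half-line $Q+\R_{\geq0}r$ then meets no nontrivial ray, so the coefficient of $z^r$ in $\overline\var_{p,Q}$ is $\delta_{p,r}$. Hence the coefficient of $\overline\var_{r,Q}$ in $\overline\var_{p,Q}\star\overline\var_{p',Q}$ is the coefficient of $z^r$, which is the sum over pairs of broken lines in \eqref{eq_product}. Thus independence of $Q$ and associativity hold after the substitution, and by \eqref{eq_weight} they hold before it.

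Finally, let $b\in\N^3\setminus\Z(1,1,1)$, and choose $m\in\Z^2$ which forms a basis with the primitive vector along $\nu(v(b))$. By Theorem \ref{thm_vertex}(b), the coefficient of $y^bz^m$ in the transport of $z^m$ around the origin vanishes. This expresses $N(b)$ as a polynomial over $\kk_q$ in the $N(b')$ with $b'\in\N^3$ and $\sum b_i'<\sum b_i$. So $N(b)\in\kk_q$ by induction, and the last assertion follows.
\end{proof}

\subsection{Calculation of the algebra}\label{sec_calculation}

\begin{lemma}\label{lem_bend}
A broken line that bends has degree at least $3$. If its degree is $3$, then it crosses $\rho_1\cup\rho_2\cup\rho_3$ exactly once, say at $\rho_j$. Its only bend is at this crossing, and adds $-2v_j$ to the exponent.
\end{lemma}

\begin{proof}
A bend that adds $-v$ to the exponent adds $|v|$ to the degree, and each crossing of a ray $\rho_j$ adds at least $1$ more. By Lemma \ref{lem_parity}, $v$ is divisible by $2$. So either $|v|\geq4$, or $v=2v_j$ and the bend lies on $\rho_j$.
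\end{proof}

There are exactly two straight broken lines with charge $p$ and endpoint $Q$, the images of the half-lines $Q\pm\R_{\geq0}p$ in $\R^2$. Their exponents are $\pm p$, and their coefficients are monomials in the $t^{D_j}$. So pairs of straight lines contribute
\begin{equation}\label{eq_straight}
q^{\frac12\det(p,p')}\,t^{\alpha_+}\var_{p+p'}+q^{-\frac12\det(p,p')}\,t^{\alpha_-}\var_{p-p'}
\end{equation}
to $\var_p\var_{p'}$, where a term in $\var_0$ is counted twice. The classes $\alpha_\pm$ are combinations of the $D_j$, and so are determined by \eqref{eq_weight}. This is a graded form of the product-to-sum formula of Frohman--Gelca \cite{FG}.

\begin{lemma}\label{lem_products}
With $v_i+v_{i+1}$ computed in the cone spanned by $v_i$ and $v_{i+1}$, we have
\begin{align}
\var_i^2&=\var_{2v_i}+2t^{D-D_i},\label{eq_p1}\\
\var_i\var_{i+1}&=q^{\frac12}\var_{v_i+v_{i+1}}+q^{-\frac12}t^{D_{i+2}}\var_{i+2},\label{eq_p2}\\
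\var_{v_1+v_2}\var_3&=q^{-1}t^{D_1}\var_{2v_1}+q\,t^{D_2}\var_{2v_2}+t^{D_1}\kappa .\label{eq_p3}
\end{align}
The product $\var_{i+1}\var_i$ is given by \eqref{eq_p2} with $q^{\frac12}$ and $q^{-\frac12}$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq_weight} and Lemma \ref{lem_bend}, lines that bend can contribute only to the constant term of \eqref{eq_p3}. All other terms are given by \eqref{eq_straight}.

For that constant term, take $Q=(x,y)$ with $x>y>0$. A contributing pair consists of a line of degree $3$ that bends and a line of degree $0$. The latter is straight and stays in the first quadrant, so it has charge $v_1+v_2$ and exponent $(1,1)$. The former then ends with exponent $(-1,-1)$. Followed backwards from $Q$, it reaches $\rho_1$. By Lemma \ref{lem_bend} it bends there, and its previous exponent is $(-1,-1)+2v_1=-v_3$. This earlier segment crosses no $\rho_j$ and has charge $v_3$, as required. Summing over the possible terms at the bend gives $t^{D_1}\kappa$.
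\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_classical} and \ref{thm_quantum}]
The two versions of \eqref{eq_p2} give \eqref{eq_comm}. Applying \eqref{eq_p2}, \eqref{eq_p3} and \eqref{eq_p1} in turn, we find
\begin{align*}
q^{-\frac12}\var_1\var_2\var_3&=\var_{v_1+v_2}\var_3+q^{-1}t^{D_3}\var_3^2\\
&=q^{-1}t^{D_1}\var_1^2+q\,t^{D_2}\var_2^2+q^{-1}t^{D_3}\var_3^2+t^{D_1}\kappa-2(q+q^{-1})t^D .
\end{align*}
By Lemma \ref{lem_coefficient}, this is \eqref{eq_cubic}.

Let $A$ be the algebra presented by \eqref{eq_comm} and \eqref{eq_cubic}, and let $M$ be the free $\kk_q[\NE(Y)]$-module on the monomials $\var_1^{k_1}\var_2^{k_2}\var_3^{k_3}$ with $k_1k_2k_3=0$. We have maps of graded modules $M\to A\to\widehat R_{(Y,D)}$. Let $\fm$ be the ideal generated by the $t^\beta$ with $\beta\neq0$.

In $A/\fm A$ the generators commute up to units and their product is zero. So $M\to A$ is surjective by the graded Nakayama lemma. If $p,p'\neq0$ lie in a common cone, then $|p-p'|<|p|+|p'|$, so \eqref{eq_straight} and Lemma \ref{lem_bend} give $\var_p\var_{p'}\equiv q^{\frac12\det(p,p')}\var_{p+p'}$ modulo $\fm$. Hence the monomial with $(k_1,k_2,k_3)=w(p)$ maps to a unit times $\var_p$, plus a combination of the $\var_r$ with $|r|<|p|$. Thus $M\to\widehat R_{(Y,D)}$ is bijective, and so is $A\to\widehat R_{(Y,D)}$.

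This proves Theorem \ref{thm_quantum}. Setting $q^{\frac12}=1$ gives Theorem \ref{thm_classical}.
\end{proof}

\end{document}
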